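\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{rem}[theorem]{Remark}
\def\pf{\noindent{\bf Proof: \ }}
\def\endpf{\hfill\vrule height6pt width6pt depth0pt\medskip}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\aconv}{\mathop{\rm aconv}}
\newcommand{\sgn}{\mathop{\rm sgn}}

\begin{document}

\title{Extreme Ideals and Rigid Ideals in $L(L_1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The main result is that $L(L_1)$ has a smallest closed ideal properly containing the compact operators and a largest closed ideal properly contained in the weakly compact operators. Both are identified, and both are comparable with every closed ideal. The first statement also holds in $L(C[0,1])$. We then show that the closed ideal generated by maximal $\Lambda(p)$ sets of Walsh functions retains the affine structure of these sets. This part answers the two questions that Johnson, Pisier, and Schechtman asked about their continuum of ideals.
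\end{abstract}

\section{Introduction}\label{intro}

For several decades only five non trivial closed ideals were known in the algebra $L(L_1)$ of bounded operators on $L_1(0,1)$. They are the compact operators $\cK$, the weakly compact operators $\cW$, the operators $\Gamma_1$ that factor through $\ell_1$, the Dunford--Pettis operators, and the maximal ideal ${\mathcal M}$ found by Enflo and Starbird \cite{es}. A closed ideal is {\sl small} if it is contained in $\cW$, which here coincides with the strictly singular operators. Every other closed ideal contains $\Gamma_1$, and $\Gamma_1\supset\cW$.

Johnson, Pisier, and Schechtman \cite{jps} solved a problem of Pietsch \cite{pietsch} by constructing a continuum of small closed ideals. Later work has mostly been about finding more ideals. There are $2^{2^{\aleph_0}}$ closed ideals in $L(L_p)$ for $1<p\ne2<\infty$ \cite{js}. For $p=1$, Nasseri \cite{nas} found a new ideal between $\Gamma_1$ and the Dunford--Pettis operators. Acuaviva \cite{acu} solved the complemented subspace problem for $L_1$ and announced that $L(L_1)$ also has $2^{2^{\aleph_0}}$ closed ideals. With so many ideals a list is out of reach, and one asks instead how they are ordered. That is the subject of this paper.

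In Section \ref{extreme} we add two terms to the classical chain:
\[
\{0\}\subsetneq\cK\subsetneq\cR\subsetneq\cN\subsetneq\cW\subsetneq\Gamma_1\subsetneq{\mathcal M}.
\]
{\sl Every small closed ideal other than $\{0\}$, $\cK$, and $\cW$ lies between $\cR$ and $\cN$.} The ideal $\cR$ is generated by an operator that maps the unit vectors of $\ell_1$ to the Rademacher functions. It appears in the introduction of \cite{jps}, where it is stated to be non classical and to be generated also by stable random variables; its minimality is what is new here. The ideal $\cN$ consists of the operators $T$ for which $(ST)^*$ is narrow for every $S$. It plays inside $\cW$ the role that the Enflo--Starbird ideal plays inside $L(L_1)$. In particular, if a sum of two operators generates $\cW$, then the ideal generated by one of the summands already contains $\cW$. Narrow operators are due to Plichko and Popov \cite{pp}. The idea of restoring additivity by making narrowness hereditary, and the use of Haar systems for this purpose, come from the theory of operators defined on $L_1$; see \cite{es}, \cite{kkw}. We apply these ideas to adjoints.

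Section \ref{characters} concerns the ideals of \cite{jps}, which we now recall. Fix $2<p<\infty$. By Bourgain's theorem \cite{bou} one can choose, for every $n$, a set $E_n$ of $\lceil2^{2n/p}\rceil$ non constant characters of $\{-1,1\}^n$ so that the $\Lambda(p)$ constants of the $E_n$ are bounded. Place infinitely many copies of each $E_n$ on disjoint blocks of coordinates of the Cantor group. The resulting set of Walsh functions generates the closed ideal $\overline{\cI_p}$. This ideal is contained in $\overline{\cJ_p}$, where $\cJ_p$ consists of the operators that factor through a composition $\ell_1\to\ell_2\to L_p\to L_1$ whose first and last maps are the formal identities. In \cite[Section 3]{jps} it is asked whether this containment is proper, and whether $\overline{\cI_p}$ depends on the choices made.

The answer to both questions is yes. A single operator belongs to every $\cJ_p$ but not to the closed ideal generated by the whole Walsh system. Moreover, two independent random choices of the sets $E_n$ give incomparable ideals, whether or not their exponents are equal. The second fact comes from a rigidity theorem: if bounded operators carry convex combinations of a set $F$ of Walsh functions close to the members of $E_n$, then $F$ contains an affine copy of a fixed proportion of $E_n$. This is a relative of Cohen's homomorphism theorem \cite{cohen} for very sparse sets. Its proof follows the route from additive quadruples to affine maps introduced by Gowers \cite{gow} and used over ${\mathbb F}_2$ by Samorodnitsky \cite{sam}.

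These results fall well short of a description of the whole lattice. They say nothing new about ideals that are not small, and we do not know whether any ideal strictly between $\cR$ and $\cN$ is comparable with all closed ideals.

Scalars are real and ideals are two-sided. Our model for $L_1$ is $L_1(\Delta)$, where $\Delta=\{-1,1\}^\N$ carries its Haar measure. Any other separable atomless probability space is identified with $\Delta$ through an isomorphism of measure algebras. The unit balls of $L_1$ and $L_\infty$ are $B$ and $B_\infty$. The coordinate functions on $\Delta$ are $r_1,r_2,\dots$, and $\widehat\Delta$ is the group of Walsh functions, which is a vector space over ${\mathbb F}_2$. We put $G_n=\{-1,1\}^n$. Finite sets carry the uniform probability, and $\E$ denotes an average. The closed ideal generated by $T$ is written $[T]$.

\section{Two Lemmas}\label{lemmas}

Let $V\subset L_1$ be relatively weakly compact. Let $J_V:\ell_1\to L_1$ map the unit vectors onto a dense subset of $V$, and let $Q:L_1\to\ell_1$ map $B$ onto the unit ball. Put
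\[
U_V=J_VQ,\qquad \cI(V)=[U_V].
\]
The closure of $U_VB$ is the closure of the absolutely convex hull $\aconv V$. The first lemma translates inclusions between ideals into inclusions between sets. It also shows that $\cI(V)$ does not depend on the choice of $J_V$ and $Q$.

\begin{lemma}\label{sets}
Let $V,F\subset L_1$ be relatively weakly compact and let $T\in\cW$.
\begin{enumerate}
\item If for every $\epsilon>0$ there is $S\in L(L_1)$ with $V\subset STB+\epsilon B$, then $\cI(V)\subset[T]$.
\item If $\cI(V)\subset\cI(F)$, then there are $T_1,\dots,T_m\in L(L_1)$ such that
\[
V\subset T_1(\aconv F)+\dots+T_m(\aconv F)+\tfrac12B.
\]
\end{enumerate}
\end{lemma}
\pf
We use \cite[Proposition 4.3]{jps}: if $R\in L(L_1)$, $R'\in\cW$, and $RB\subset R'B+\epsilon'B$ for some $\epsilon'<\epsilon$, then $\|R-R'X\|<\epsilon$ for some $X\in L(L_1)$. Taking $R=U_V$ and $R'=ST$ gives (1). For (2), approximate $U_V$ to within $1/4$ by a sum $\sum_jT_jU_FX_j$ with $\|X_j\|\le1$.
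\endpf

Weakly compact subsets of $L_1$ are uniformly integrable, so the quoted proposition also gives $\cW=\cI(B_\infty)$. We shall use as well the classical fact, recalled in the introduction, that $[T]\supset\cW$ whenever $T\notin\cW$.

The second lemma replaces a family of operators by one kernel with two bounded marginals. The truncation in its proof is taken from the proof of \cite[Theorem 3.1]{jps}.

\begin{lemma}\label{kernel}
Let $w_1,\dots,w_N$ be $\pm1$ valued functions on a finite set $\Omega$, and let $F\subset\widehat\Delta$. Suppose that $T_1,\dots,T_m:L_1\to L_1(\Omega)$ satisfy $\sum_j\|T_j\|\le K$, and that each $w_i$ is within $1/2$ of a member of $\sum_jT_j(\aconv F)$. Put $c=1/(16Km)$.

Then there are a set $I$ of at least $N/m$ indices, functions $\phi_i\in F$ and signs $s_i$ for $i\in I$, a group $Y=G_M$ with $|Y|\ge|\Omega|$ on which the $\phi_i$ are defined, and a function $k$ on $\Omega\times Y$, such that
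\begin{equation}\label{marg}
\max_y\E_\omega|k(\omega,y)|\le1,\qquad\max_\omega\E_y|k(\omega,y)|\le1,
\end{equation}
and
\begin{equation}\label{corr}
s_i\,\E_{\omega,y}\,k(\omega,y)\,w_i(\omega)\,\phi_i(y)\ge c\qquad(i\in I).
\end{equation}
\end{lemma}
\pf
The modulus of an operator between $L_1$ spaces has the same norm as the operator. So $g=\sum_j|T_j|1$ has $\|g\|_1\le K$, and $\Omega_0=\{g\le4K\}$ has measure at least $3/4$. If $\|u-w_i\|_1\le1/2$, then $\langle u,1_{\Omega_0}w_i\rangle\ge1/4$. Hence for each $i$ there are $j$ and $\phi_i\in F$ with
\[
|\langle1_{\Omega_0}T_j\phi_i,w_i\rangle|\ge1/(4m).
\]
One value of $j$ serves for a set $I$ of at least $N/m$ indices. The operator $1_{\Omega_0}T_j/(4K)$ is a contraction both for the $L_1$ norms and for the $L_\infty$ norms. Take $M$ large, and let $k$ be the kernel of its restriction to $L_1(G_M)$.
\endpf

\section{The Extreme Small Ideals in $L(L_1)$}\label{extreme}

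Let $\cR=\cI(\{r_1,r_2,\dots\})$. An operator $R$ defined on $L_\infty$ is {\sl narrow} if for every measurable set $A$ and every $\delta>0$ there is $\phi$ with
\[
\phi^2=1_A,\qquad\int\phi=0,\qquad\|R\phi\|<\delta.
\]
Define
\[
\cN=\{T\in L(L_1):\ (ST)^*\ \text{is narrow for every}\ S\in L(L_1)\}.
\]

\begin{theorem}\label{main}
The set $\cN$ is a closed ideal, and $\cK\subsetneq\cR\subsetneq\cN\subsetneq\cW$. For every closed ideal $\cI$ in $L(L_1)$:
\begin{enumerate}
\item either $\cI\subset\cK$ or $\cI\supset\cR$;
\item either $\cI\subset\cN$ or $\cI\supset\cW$.
\end{enumerate}
\end{theorem}

Part (1) rests on a Riesz product construction. We carry it out for an arbitrary measure, so that it applies to $C(\Delta)$ as well. In the statement, $L_1(\mu)$ and $L_1$ are regarded as subspaces of $C(\Delta)^*$.

\begin{lemma}\label{riesz}
Let $\mu$ be a Borel probability on $\Delta$, and let $(v_n)$ be a weakly null sequence in $L_1(\mu)$ with $\inf\|v_n\|>0$. There is $\beta>0$ with the following property. For every $\delta>0$ there are a subsequence $(u_i)$ of $(v_n)$ and a norm one operator $A$ on $C(\Delta)$ such that $A^*$ maps $L_1(\mu)$ into $L_1$ and
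\[
\|A^*u_i-\beta r_i\|_1\le3\delta\qquad\text{for all } i.
\]
\end{lemma}
\pf
Let $P_n$ be the conditional expectation, with respect to $\mu$, given the first $n$ coordinates. After passing to a subsequence, we can find $n_0<n_1<\cdots$ so that the functions $d_k=(P_{n_k}-P_{n_{k-1}})v_k$ satisfy $\|v_k-d_k\|\to0$. Put
\[
\psi_k=\tfrac12\,(\sgn d_k-P_{n_{k-1}}\sgn d_k).
\]
Like $d_k$, the function $\psi_k$ depends on the first $n_k$ coordinates and is annihilated by $P_{n_{k-1}}$. We may take it to be continuous with $|\psi_k|\le1$. Also $\int d_k\psi_k\,d\mu=\|d_k\|/2$. The sequence $(d_k\psi_k)$ is uniformly integrable, so after passing to a further subsequence it converges weakly to some $g$, and $\beta:=\int g\,d\mu>0$.

Choose a point $x$ with law $\mu$. Given $x$, choose independent signs $\varepsilon_k$ with means $\psi_k(x)$. For $f\in L_1(\mu)$ and a finite set $D$,
\[
\E\,f(x)\prod_{j\in D}\varepsilon_j=\int f\prod_{j\in D}\psi_j\,d\mu.
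\]
When $f=1$, this vanishes for $D\ne\emptyset$. Thus the $\varepsilon_k$ are independent symmetric signs. When $f=d_k$, it vanishes unless $k$ is the largest element of $D$. Comparing Walsh coefficients, we get for every set $M\subset\N$ containing $k$ that
\begin{equation}\label{cond}
\E[\,d_k\mid\varepsilon_j,\ j\in M\,]=\varepsilon_k\,\E[\,d_k\psi_k\mid\varepsilon_j,\ j\in M,\ j<k\,].
\end{equation}

By reverse martingale convergence and the zero--one law, there is $k_0$ such that
\[
\big\|\E[\,g\mid\varepsilon_j,\ j\ge k_0\,]-\beta\big\|_1\le\delta.
\]
We may also assume that $\|v_k-d_k\|\le\delta$ for $k\ge k_0$. Finite rank operators send weakly null sequences to norm null sequences. So we can choose $k_0<k_1<k_2<\cdots$ successively with
\[
\big\|\E[\,d_{k_i}\psi_{k_i}-g\mid\varepsilon_{k_1},\dots,\varepsilon_{k_{i-1}}]\big\|_1\le\delta.
\]
Put $M=\{k_1,k_2,\dots\}$ and $u_i=v_{k_i}$. By (\ref{cond}),
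\[
\big\|\E[\,u_i\mid\varepsilon_j,\ j\in M\,]-\beta\varepsilon_{k_i}\big\|_1\le3\delta.
\]

Define $Af(x)=\E[f(\varepsilon_{k_1},\varepsilon_{k_2},\dots)\mid x]$. This is a positive unital map that sends $\prod_{i\in D}r_i$ to $\prod_{i\in D}\psi_{k_i}$, so it is a norm one operator on $C(\Delta)$. On $L_1(\mu)$ its adjoint is the conditional expectation given $(\varepsilon_j)_{j\in M}$, with $\varepsilon_{k_i}$ identified with $r_i$.
\endpf

Part (2) needs two propositions. The first is a dichotomy for a single operator.

\begin{proposition}\label{dich}
If $T\in L(L_1)$ and $[T]$ does not contain $\cW$, then $T^*$ is narrow.
\end{proposition}
\pf
The hypothesis forces $T\in\cW$. Since $\cW=\cI(B_\infty)$, Lemma \ref{sets} gives $\epsilon>0$ such that $B_\infty\subset STB+2\epsilon B$ holds for no operator $S$.

Let $A$ have positive measure $|A|$, and let $\mu_A$ be the normalized measure on $A$. Apply the last statement to $Sf=Kf|_A$, regarded as an operator into $L_1(\mu_A)$, where $K>0$ is arbitrary. Some member of the unit ball of $L_\infty(\mu_A)$ lies outside the closure of the convex set $STB+\epsilon B_{L_1(\mu_A)}$. The separation theorem gives $\psi$ supported on $A$ with $\|\psi\|_\infty=1$ and
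\[
\int|\psi|>K\|T^*\psi\|+\epsilon|A|.
\]
Letting $K\to\infty$ and using the Cauchy--Schwarz inequality, we obtain:
\begin{quote}
$(*)$\quad For every $A$ there are functions $\psi$ with $|\psi|\le1_A$ and $\int\psi^2\ge\epsilon^2|A|$ for which $\|T^*\psi\|$ is arbitrarily small.
\end{quote}

Next we improve $\epsilon^2$ to a number close to $1$. Fix $A$ and put
\[
m(\delta)=\sup\Big\{\int\phi^2:\ |\phi|\le1_A,\ \|T^*\phi\|<\delta\Big\}.
\]
We claim that $m(\delta)=|A|$ for every $\delta>0$. Suppose instead that $\theta=|A|-m(\delta)>0$, and put $t=\theta/4$. Choose an admissible $\phi$ with
\[
\int\phi^2>m(\delta)-t^2\epsilon^2\theta/2.
\]
Let $A'=\{x\in A:|\phi(x)|\le1-t\}$. Since $1-\phi^2\le2t$ on $A\setminus A'$, we have
\[
\theta\le\int_A(1-\phi^2)\le|A'|+2t,
\]
and so $|A'|\ge\theta/2$. Take $\psi$ as in $(*)$ for the set $A'$, with $\|T^*\psi\|$ so small that both functions $\phi\pm t\psi$ are admissible. The average of $\int(\phi\pm t\psi)^2$ over the two signs is at least $\int\phi^2+t^2\epsilon^2\theta/2$, which exceeds $m(\delta)$. This contradiction proves the claim.

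Because $TB$ is uniformly integrable, $\|T^*u\|$ is small whenever $|u|\le2$ and $\|u\|_1$ is small. If $|\phi|\le1_A$ and $\int\phi^2$ is close to $|A|$, then $\phi$ is close in $L_1$ to a function $\sigma$ with $\sigma^2=1_A$. So on every set $A$ there are such functions $\sigma$ with $\|T^*\sigma\|$ arbitrarily small.

It remains to arrange mean zero. Split $A$ into $l$ sets of equal measure and choose such a function on each piece. Add these functions with signs so that the integral of the sum has modulus at most $1/l$. Changing the sign of the sum on a set of measure at most $1/l$ makes its integral zero. By uniform integrability this change costs little when $l$ is large.
\endpf

\begin{proposition}\label{sum}
If $R_1,\dots,R_m\in\cN$, then $\|U_{B_\infty}-\sum_jR_j\|\ge1$.
\end{proposition}
\pf
Fix $\delta>0$. We construct atomless $\sigma$-algebras $\cB_0\supset\cB_1\supset\dots\supset\cB_m$, where $\cB_0$ is the Borel algebra, such that
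\begin{equation}\label{small}
\|R_j^*\phi\|\le\delta\quad\text{whenever $\phi$ is $\cB_j$ measurable, $|\phi|\le1$, and $\textstyle\int\phi=0$.}
\end{equation}

Suppose $\cB_{j-1}$ has been constructed. Follow $R_j$ by the conditional expectation onto $L_1(\cB_{j-1})$, and identify that space with $L_1$. Since $R_j\in\cN$, the restriction of $R_j^*$ to $L_\infty(\cB_{j-1})$ is narrow. So we can choose, one after another, $\cB_{j-1}$ measurable mean zero functions $h_i$ with
\[
h_1^2=1,\qquad h_{2i}^2=1_{\{h_i=1\}},\qquad h_{2i+1}^2=1_{\{h_i=-1\}},\qquad\|R_j^*h_i\|\le\delta2^{-i}.
\]
These functions are distributed like the Haar functions. Let $\cB_j$ be the $\sigma$-algebra that they generate. A function $\phi$ as in (\ref{small}) has an expansion $\sum_ic_ih_i$ with $|c_i|\le1$, whose partial sums converge weak$^*$ to $\phi$. As $R_j^*$ is weak$^*$ continuous, (\ref{small}) follows.

Now take a $\cB_m$ measurable $\phi$ with $\phi^2=1$ and $\int\phi=0$. Then $\|U_{B_\infty}^*\phi\|=\|\phi\|_1=1$, while $\|\sum_jR_j^*\phi\|\le m\delta$. Let $\delta\to0$.
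\endpf

\noindent{\bf Proof of Theorem \ref{main}: \ }
For (1), let $T\in\cI$ be non compact. If $T\notin\cW$, then $\cI\supset\cW\supset\cR$. If $T\in\cW$, then $TB$ contains a weakly convergent sequence whose terms are uniformly separated. Halves of differences of its terms form a weakly null sequence in $TB$ that is bounded away from zero in norm. Apply Lemma \ref{riesz} to it, with $\mu$ the Haar measure. The operator $S=\beta^{-1}A^*|_{L_1}$ satisfies
\[
\{r_1,r_2,\dots\}\subset STB+(3\delta/\beta)B.
\]
Since $\delta$ is arbitrary, Lemma \ref{sets} gives $\cR\subset[T]$.

For (2), suppose that $\cI$ does not contain $\cW$. If $T\in\cI$ and $S\in L(L_1)$, then $ST\in\cI$, so $(ST)^*$ is narrow by Proposition \ref{dich}. Hence $\cI\subset\cN$.

The set $\cN$ is stable under multiplication on either side by members of $L(L_1)$. Its closed linear span $\cN'$ is therefore a closed ideal. By Proposition \ref{sum}, $\cN'$ omits the weakly compact operator $U_{B_\infty}$. So (2) gives $\cN'\subset\cN$, and $\cN$ is a closed ideal that does not contain $\cW$. It follows that all members of $\cN$ are weakly compact, and thus $\cN\subsetneq\cW$.

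Clearly $\cK\subsetneq\cR$. Finally, by \cite{jps} there are two distinct small closed ideals different from $\{0\}$, $\cK$, and $\cW$. By (1) and (2) both lie between $\cR$ and $\cN$, so $\cR\subsetneq\cN$.
\endpf

\begin{rem}
Every uniformly integrable martingale difference sequence $(d_k)$ that is not norm null generates $\cR$.
\end{rem}
Indeed, one inclusion is Theorem \ref{main}(1). For the other, truncation and recentering approximate $(d_k)$, uniformly in the $L_1$ norm, by a uniformly bounded martingale difference sequence. By Lemma \ref{sets} we may therefore assume that $|d_k|\le1$. Choose signs $\varepsilon_k$ with conditional means $d_k(x)$, as in Lemma \ref{riesz}. They are independent and symmetric, so $f\mapsto\E[f(\varepsilon_1,\varepsilon_2,\dots)\mid x]$ is a contraction on $L_1$. It sends $r_k$ to $d_k$. This explains the observation in \cite{jps} about independent $p$-stable variables.

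\begin{corollary}\label{CK}
The algebra $L(C[0,1])$ has a smallest closed ideal properly containing the compact operators.
\end{corollary}
\pf
By Miljutin's theorem we may work on $C(\Delta)$. Identify $c_0$ with a complemented subspace of $C(\Delta)$, and define $R:C(\Delta)\to c_0$ by $Rf=(\int fr_i)_i$. This operator is not compact. We show that $R\in[T]$ for every non compact $T$.

If $T$ is not weakly compact, the identity on $c_0$ factors through $T$ by the theorems of Pe\l czy\'nski and Sobczyk (see \cite{ak}), and then so does $R$.

If $T$ is weakly compact, the map $t\mapsto T^*\delta_t$ is weakly continuous but not norm continuous. So there are $t_n\to t$ such that the measures $v_n=T^*(\delta_{t_n}-\delta_t)$ are weakly null and bounded away from zero in norm. They all belong to some $L_1(\mu)$. Take $A$ and $u_i=v_{n_i}$ from Lemma \ref{riesz}, and define $D:C(\Delta)\to c_0$ by $Df=(f(t_{n_i})-f(t))_i$. Then $\|DTA-\beta R\|\le3\delta$, and $\delta$ is arbitrary.
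\endpf

\section{Ideals Generated by Characters}\label{characters}

The ideals $\cI(E)$ with $E\subset\widehat\Delta$ infinite range from $\cR$ up to $\cI(\widehat\Delta)$. We begin with the bottom of this range. Recall that a set of non constant Walsh functions is a Sidon set if and only if it is a finite union of linearly independent sets \cite{mm}. The next result is in the spirit of Pisier's characterizations of Sidon sets \cite{pis}.

\begin{proposition}\label{sidon}
An infinite set $E$ of non constant Walsh functions satisfies $\cI(E)=\cR$ if and only if it is a Sidon set.
\end{proposition}
\pf
An infinite linearly independent set of Walsh functions is distributed like $(r_k)$. Together with Theorem \ref{main}(1), this proves that Sidon sets generate $\cR$.

Conversely, suppose that $\cI(E)\subset\cR$, and take $T_1,\dots,T_m$ from Lemma \ref{sets}. Let $w_1,\dots,w_N\in E$ be distinct and span a space of dimension $d$. They are characters on a quotient $\Omega$ of $\Delta$ with $2^d$ points. Compose the $T_j$ with the conditional expectation onto $L_1(\Omega)$, and apply Lemma \ref{kernel} with $F=\{r_1,r_2,\dots\}$.

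By (\ref{marg}), (\ref{corr}), and Bessel's inequality, a given $r_l$ equals $\phi_i$ for at most $c^{-2}$ indices $i$. So the $\phi_i$ are distinct on a set $I'$ of at least $c^2N/m$ indices. The standard estimate for a maximum of subgaussian variables gives
\[
c|I'|\le\E_y\max_\omega\Big|\sum_{i\in I'}s_iw_i(\omega)\phi_i(y)\Big|\le\big(2|I'|\log2^{d+1}\big)^{1/2}.
\]
Hence $N\le Cd$, with $C$ independent of the finite set chosen. By the Rado--Horn theorem \cite{horn}, $E$ is a finite union of linearly independent sets.
\endpf

The remaining proofs use the identity
\begin{equation}\label{four}
\sum_{\chi\in\widehat Y}\widehat u(\chi)^4=\E_{y_1y_2y_3y_4=1}\,u(y_1)u(y_2)u(y_3)u(y_4),
\end{equation}
valid for real functions $u$ on $Y=G_M$. In the average on the right, any two of the $y_j$ are independent and uniformly distributed.

\begin{theorem}\label{proper}
There is an operator that belongs to $\cJ_p$ for every $2<p<\infty$ but not to $\cI(\widehat\Delta)$. In particular, $\overline{\cI_p}\ne\overline{\cJ_p}$ for every $p$ and every choice of the sets $E_n$.
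\end{theorem}
\pf
For large $n$ there are $\pm1$ valued functions $w_{n,1},\dots,w_{n,n^2}$ on $G_n$ such that
\begin{enumerate}
\item $|\E_i\,w_{n,i}(\omega_1)w_{n,i}(\omega_2)w_{n,i}(\omega_3)w_{n,i}(\omega_4)|\le n^{-1/4}$ for all distinct $\omega_1,\dots,\omega_4$;
\item $|\E_\omega\prod_{i\in D}w_{n,i}(\omega)|\le2^{-n/4}$ for all non empty $D\subset\{1,\dots,n^2\}$.
\end{enumerate}
Indeed, choose all the values independently at random. By Hoeffding's inequality, the two conditions fail with probabilities at most $2^{4n+1}\exp(-n^{3/2}/2)$ and $2^{n^2+1}\exp(-2^{n/2}/2)$.

Expanding the power and using (2), we get for every positive integer $l$ that
\[
\E\Big(\sum_ia_iw_{n,i}\Big)^{2l}\le\E\Big(\sum_ia_ir_i\Big)^{2l}+2^{-n/4}\|a\|_1^{2l}\le\big((2l)^l+2^{-n/4}n^{2l}\big)\|a\|_2^{2l}.
\]
For fixed $l$ the last constant is bounded in $n$. Let $V$ consist of the functions $r_n\otimes w_{n,i}$ on $\Delta\times\Delta$. For every $2<p<\infty$, the inequalities of Khintchine and Minkowski give
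\[
\Big\|\sum_{n,i}a_{n,i}\,r_n\otimes w_{n,i}\Big\|_p\le\sqrt p\,\Big(\sum_n\Big\|\sum_ia_{n,i}w_{n,i}\Big\|_p^2\Big)^{1/2}\le C_p\|a\|_2.
\]
Thus $U_V\in\cJ_p$.

Suppose that $U_V\in\cI(\widehat\Delta)$, and take $T_1,\dots,T_m$ from Lemma \ref{sets}. Multiplication by $r_n\otimes1$ followed by a conditional expectation is a contraction into $L_1(G_n)$ that sends $r_n\otimes w_{n,i}$ to $w_{n,i}$. So Lemma \ref{kernel} applies to the $w_{n,i}$, with $c$ and $m$ independent of $n$.

Put $u_i(y)=\E_\omega k(\omega,y)w_{n,i}(\omega)$. For $i\in I$, the function $u_i$ has a Fourier coefficient of modulus at least $c$. Averaging (\ref{four}) over all $i\le n^2$ gives
\[
\frac{c^4}m\le\E_{y_1y_2y_3y_4=1}\ \E_{\omega_1,\dots,\omega_4}\ \prod_{j=1}^4|k(\omega_j,y_j)|\ \Big|\E_i\prod_{j=1}^4w_{n,i}(\omega_j)\Big|.
\]
By (1) and (\ref{marg}), quadruples of distinct points contribute at most $n^{-1/4}$. To bound the contribution of $\omega_1=\omega_2$, first average over $\omega_3$ and $\omega_4$, and then over the independent pair $y_1,y_2$. By (\ref{marg}) the result is at most
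\[
2^{-n}\,\E_\omega\big(\E_y|k(\omega,y)|\big)^2\le2^{-n}.
\]
The other five coincidences are treated in the same way. Hence $c^4/m\le n^{-1/4}+6\cdot2^{-n}$, which is false for large $n$.
\endpf

We turn to rigidity. Say that $E\subset\widehat{G_n}$ is a {\sl maximal $\Lambda(p)$ set with constant $C$} if $|E|\ge C^{-1}2^{2n/p}$ and
\[
\Big\|\sum_{\gamma\in E}a_\gamma\gamma\Big\|_p\le C\|a\|_2\qquad\text{for all scalars } a_\gamma.
\]
An {\sl affine} map between groups of characters is a homomorphism followed by multiplication by a fixed character.

We need the following combination of the Balog--Szemer\'edi--Gowers theorem \cite{gow} with Ruzsa's version of Freiman's theorem \cite{ruz}. For every $\theta>0$ there is $\theta'>0$ with this property: if a non empty subset $\Gamma$ of a finite group of exponent two contains at least $\theta|\Gamma|^3$ ordered quadruples with product $1$, then some coset $z_0H$ of some subgroup $H$ satisfies
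\begin{equation}\label{freiman}
|\Gamma\cap z_0H|\ge\theta'\max\{|\Gamma|,|H|\}.
\end{equation}

\begin{theorem}\label{rigid}
Given $2\le p<\infty$ and $C,K,m$, there is $\delta>0$ for which the following holds. Let $E\subset\widehat{G_n}$ be a maximal $\Lambda(p)$ set with constant $C$, and let $F\subset\widehat\Delta$. Suppose that $T_1,\dots,T_m:L_1\to L_1(G_n)$ satisfy $\sum_j\|T_j\|\le K$, and that each member of $E$ is within $1/2$ of a member of $\sum_jT_j(\aconv F)$. Then some injective affine map $A:\widehat{G_n}\to\widehat\Delta$ sends at least $\delta|E|$ members of $E$ into $F$.
\end{theorem}
\pf
Write $G=G_n$. The positive constants $c_1,c_2,\dots$ below depend only on $p,C,K,m$. Lemma \ref{kernel} gives a set $E_0\subset E$ with $|E_0|\ge|E|/m$, a map $\phi:E_0\to F$, signs $s_\gamma$, and a kernel $k$ on $G\times Y$. Put
\[
h(x,y)=\E_{\gamma\in E_0}\,s_\gamma\,\gamma(x)\,\phi(\gamma)(y),\qquad\Sigma=\{|h|\ge c/2\}.
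\]
By (\ref{corr}) we have $\E|k||h|\ge c$. Since $|h|\le1$ and $\E|k|\le1$, it follows that $\E|k|1_\Sigma\ge c/2$.

Give $(x,y)\in\Sigma$ the weight $|k(x,y)|/|G|$. The total weight is at least $c|Y|/2$. By (\ref{marg}), the weight above each $y$ is at most $1$, and the weight above each $x$ is at most the integer $|Y|/|G|$. The integrality theorem for flows gives a set $\Gamma\subset\Sigma$ with $|\Gamma|\ge c|Y|/2$ in which each $y$ occurs at most once and each $x$ occurs at most $|Y|/|G|$ times.

We show that $\Gamma$ has many quadruples with product $1$. For $\gamma\in E_0$ put $u_\gamma(y)=\gamma(x)\sgn h(x,y)$ if $(x,y)\in\Gamma$, and put $u_\gamma(y)=0$ if $y$ does not occur in $\Gamma$. Then
\[
\E_\gamma\,s_\gamma\,\widehat{u_\gamma}(\phi(\gamma))=|Y|^{-1}\sum_{z\in\Gamma}|h(z)|\ge c^2/4.
\]
Let $b=\E_{\gamma\in E_0}\gamma$ and $c_1=(c^2/4)^4$. By H\"older's inequality and (\ref{four}),
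\[
c_1\le|Y|^{-3}\sum|b(x_1x_2x_3x_4)|,
\]
where the sum is over the quadruples $(x_j,y_j)\in\Gamma$ with $y_1y_2y_3y_4=1$. There are at most $|Y|^3$ such quadruples, so at least $c_1|Y|^3/2$ of them have $|b(x_1x_2x_3x_4)|\ge c_1/2$.

This is where maximality is used. Since $\|b\|_p\le C|E_0|^{-1/2}$, the number of points of $G$ at which $|b|\ge c_1/2$ is at most
\[
2^n(2C/c_1)^p|E_0|^{-p/2}\le(2C/c_1)^p(Cm)^{p/2}.
\]
Hence for some $x_0\in G$ at least $c_2|Y|^3$ quadruples in $\Gamma$ have product $(x_0,1)$. The fourfold convolution of $1_\Gamma$ has non negative Fourier transform, so it is largest at the identity. Thus at least $c_2|Y|^3\ge c_2|\Gamma|^3$ quadruples have product $1$. By (\ref{freiman}) there is a coset $z_0H$ in $G\times Y$ with
\[
|\Gamma\cap z_0H|\ge c_3\max\{|Y|,|H|\}.
\]

By the choice of $\Gamma$, the projections of $H$ into $G$ and into $Y$ both have index at most $1/c_3$. So the annihilator $H^\perp\subset\widehat G\times\widehat Y$ meets each of the two axes in a subgroup of order at most $1/c_3$. Let $L$ be a complement in $H^\perp$ of the product of these two subgroups. Then $L$ has index at most $c_3^{-2}$ in $H^\perp$ and meets both axes trivially. Therefore each coset of $L$ is the graph of an injective affine map defined on an affine subspace of $\widehat G$.

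Since $|h|\ge c/2$ on $\Gamma$, the average of $h^2$ over $z_0H$ is at least $c_3c^2/4$. On the other hand, expanding the square shows that this average is at most the proportion of pairs $\gamma,\gamma'\in E_0$ for which $(\gamma,\phi(\gamma))$ and $(\gamma',\phi(\gamma'))$ lie in the same coset of $H^\perp$. So one coset of $H^\perp$ contains at least $c_3c^2|E_0|/4$ points of the graph of $\phi$, and one coset of $L$ contains at least $c_3^3c^2|E_0|/4$ of them. As $\widehat\Delta$ is infinite dimensional, the injective affine map given by this coset extends to an injective affine map on all of $\widehat G$.
\endpf

\begin{rem}
Theorem \ref{rigid} has a converse, up to a small exceptional set.
\end{rem}
A subset of $E$ of size at least $\epsilon|E|$ is again maximal, with constant $C/\epsilon$. By iteration, the hypothesis of the theorem implies that all but $\epsilon|E|$ members of $E$ are covered by boundedly many sets $A^{-1}(F)$ with $A$ injective and affine. Conversely, every such $A$ is undone by a norm one operator from $L_1$ to $L_1(G_n)$: multiply by the character $A(1)$ and take a conditional expectation.

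\medskip
Finally we describe a random choice of the sets that define $\overline{\cI_p}$. Select each character of $G_n$ independently with probability $2^{(2/p-1)n}$. Bourgain \cite{bou} proved that the $\Lambda(p)$ constant of the selected set has expectation bounded by a constant depending only on $p$.

Let $E_n^*$ be the union of two independent selections. For a suitable $C_p$ and all large $n$, with probability at least $1/2$ the set $E_n^*$ has $\Lambda(p)$ constant at most $C_p$ and contains at least $\lceil2^{2n/p}\rceil$ non constant characters. Condition on this event, and let $E_n$ consist of the first $\lceil2^{2n/p}\rceil$ of these characters in some fixed order. The finitely many remaining $E_n$ are chosen arbitrarily.

\begin{theorem}\label{random}
Let $2<p,q<\infty$, where $p=q$ is allowed. If $\overline{\cI_p}$ and $\overline{\cI_q}$ are built from independent random choices, then almost surely neither ideal contains the other.
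\end{theorem}
\pf
Denote the sets for $p$ by $E_n\subset E_n^*$ and those for $q$ by $F_l\subset F_l^*$. Put $\alpha=1-2/q$ and $t_n=\lceil2^{2n/p}/n^2\rceil$. Call $n$ {\sl bad} if, for some $l$, an injective affine map $A$ from an affine subspace $U\subset\widehat{G_n}$ into $\widehat{G_l}$ sends at least $t_n$ members of $E_n$ into $F_l$. This requires $2^l\ge t_n$, and hence $l\ge n/p$ when $n$ is large.

Fix $l$, $U$, and $A$. Before conditioning, the events $\{\gamma\in E_n^*,\ A\gamma\in F_l^*\}$ for $\gamma\in U$ are independent. Each has probability at most $4\cdot2^{(2/p-1)n}2^{-\alpha l}$. So for large $n$ the probability that at least $t_n$ of them occur is at most
\[
\big(4e\,2^{2n/p}\,2^{-\alpha l}/t_n\big)^{t_n}\le\big(4en^22^{-\alpha l}\big)^{t_n}\le2^{-\alpha lt_n/2}.
\]
Conditioning multiplies this bound by at most $4$. A pair $(U,A)$ is determined by at most $n+1$ points together with their images, so there are at most $(n+1)2^{(n+1)(n+l)}$ pairs. Since $t_n$ grows exponentially, summing over $l\ge n/p$ shows that a large $n$ is bad with probability at most $2^{-n}$. Hence almost surely only finitely many $n$ are bad.

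Let $V_p$ and $V_q$ be the sets of Walsh functions that generate the two ideals, and suppose that $\cI(V_p)\subset\cI(V_q)$. Take $T_1,\dots,T_m$ from Lemma \ref{sets}, and compose them with the conditional expectation onto a block of coordinates carrying a copy of $E_n$. Theorem \ref{rigid} gives $\delta>0$, independent of $n$, and an injective affine map $A$ that sends at least $\delta2^{2n/p}$ members of $E_n$ into $V_q$.

Non constant characters from different blocks are linearly independent, and the range of $A$ spans a space of dimension at most $n+1$. So at most $n+1$ blocks of $V_q$ receive these points, and one block receives at least $\delta2^{2n/p}/(n+1)$ of them. For large $n$ this number exceeds $t_n$. Restricting $A$ to the preimage of the character group of that block shows that every large $n$ is bad.

Thus almost surely $\overline{\cI_p}\not\subset\overline{\cI_q}$. The opposite inclusion is excluded by symmetry.
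\endpf

\begin{thebibliography}{99}

\bibitem{acu} A.~Acuaviva, On complemented subspaces of $L_1[0,1]$, arXiv:2609.17283 (2026).

\bibitem{ak} F.~Albiac and N.~J.~Kalton, {\sl Topics in Banach Space Theory}, Springer, 2006.

\bibitem{bou} J.~Bourgain, Bounded orthogonal systems and the $\Lambda(p)$-set problem, Acta Math. 162 (1989), 227--245.

\bibitem{cohen} P.~J.~Cohen, On homomorphisms of group algebras, Amer. J. Math. 82 (1960), 213--226.

\bibitem{es} P.~Enflo and T.~W.~Starbird, Subspaces of $L^1$ containing $L^1$, Studia Math. 65 (1979), 203--225.

\bibitem{gow} W.~T.~Gowers, A new proof of Szemer\'edi's theorem for arithmetic progressions of length four, Geom. Funct. Anal. 8 (1998), 529--551.

\bibitem{horn} A.~Horn, A characterization of unions of linearly independent sets, J. London Math. Soc. 30 (1955), 494--496.

\bibitem{jps} W.~B.~Johnson, G.~Pisier, and G.~Schechtman, Ideals in $L(L_1)$, Math. Ann. 376 (2020), 693--705; arXiv:1811.06571.

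\bibitem{js} W.~B.~Johnson and G.~Schechtman, The number of closed ideals in $L(L_p)$, Acta Math. 227 (2021), 103--113.

\bibitem{kkw} V.~Kadets, N.~Kalton, and D.~Werner, Unconditionally convergent series of operators and narrow operators on $L_1$, Bull. London Math. Soc. 37 (2005), 265--274.

\bibitem{mm} M.-P.~Malliavin-Brameret and P.~Malliavin, Caract\'erisation arithm\'etique d'une classe d'ensembles de Helson, C. R. Acad. Sci. Paris S\'er. A 264 (1967), 192--193.

\bibitem{nas} A.~Nasseri, Large ideals in ${\mathcal B}(L^1(0,1))$, arXiv:2609.18348 (2026).

\bibitem{pietsch} A.~Pietsch, {\sl Operator Ideals}, VEB Deutscher Verlag der Wissenschaften, Berlin, 1978.

\bibitem{pis} G.~Pisier, Arithmetic characterizations of Sidon sets, Bull. Amer. Math. Soc. 8 (1983), 87--89.

\bibitem{pp} A.~M.~Plichko and M.~M.~Popov, Symmetric function spaces on atomless probability spaces, Dissertationes Math. 306 (1990).

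\bibitem{ruz} I.~Z.~Ruzsa, An analog of Freiman's theorem in groups, Ast\'erisque 258 (1999), 323--326.

\bibitem{sam} A.~Samorodnitsky, Low-degree tests at large distances, Proc. 39th ACM Symposium on Theory of Computing (2007), 506--515.

\end{thebibliography}

\end{document}
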